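\documentclass{amsart}
\usepackage{amsthm, amssymb, amsmath, amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\geo}{\mathrm{geo}}

\begin{document}
\title[The strong relative Novikov property]{The strong relative Novikov property\\ without relative Chern characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deeley and Goffeng on the strong relative Novikov property, both for hyperbolic groups and for groups with polynomially bounded cohomology in $\C$. The only index theorem used is the absolute one of Connes and Moscovici. The hyperbolic case reduces to averaging a cochain over a finite cyclic group, and needs neither the Baum-Connes nor the Bost conjecture. Elements of infinite order in the kernel, which the original argument does not account for, are handled by a higher degree form of the $\ell^1$-Bass vanishing theorem that we prove directly.
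\end{abstract}

\maketitle

\section{Introduction}

In \cite{DGrelII}, Deeley and Goffeng study the assembly map of a group homomorphism $\phi:\Gamma_1\to\Gamma_2$. This map goes from the relative $K$-homology $K_*(B\phi)$ to the relative $K$-theory of a pair of completed group algebras. Its rational injectivity is called the strong relative Novikov property. For $C^*$-completions, the property implies that relative higher signatures of manifolds with boundary are homotopy invariant \cite{DGrelI}. To reach their main result, Deeley and Goffeng construct relative Chern characters, relative noncommutative de Rham homology and a relative assembly map in homology. The present paper proves that result with none of these constructions.

\subsection{Main results}
The following is \cite[Theorem 3]{DGrelII}. The terminology is recalled in Section \ref{sec:prel}.

\begin{thm*}[See Section \ref{sec:nov} on page \pageref{sec:nov}]
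\label{main}
Let $\phi:\Gamma_1\to\Gamma_2$ be a group homomorphism.
\begin{enumerate}
\item If both groups are hyperbolic and $\phi$ is continuous for the reduced $C^*$-norms, then $\phi$ has the reduced strong relative Novikov property.
\item If both groups have polynomially bounded cohomology in $\C$ and $\phi$ is polynomially bounded, then $\phi$ has the $\ell^1$-strong relative Novikov property.
\end{enumerate}
\end{thm*}

A diagram chase reduces the theorem to one assertion: if a cocycle $c$ on $\Gamma_2$ becomes a coboundary on $\Gamma_1$, then the associated cyclic cocycle $\tau_c$ vanishes on the $K$-theory classes coming from $\Gamma_1$. The pull back of $\tau_c$ is a sum over the conjugacy classes in $\ker\phi$. A class of finite order is removed by averaging a primitive of $\phi^*c$ (Lemma \ref{finite}). This completes the proof of (1), and of (2) when the kernel is a torsion group. For these cases the reader can skip Subsection \ref{sub:forms} and Section \ref{sec:inf}. The remaining classes are removed by the next result.

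\begin{thm*}[See Theorem \ref{infinite} on page \pageref{infinite}]
\label{second}
Let $\gamma$ be an element of infinite order in a finitely generated group $\Gamma$. Let $a$ be a cocycle of even degree and polynomial growth on $\langle\gamma\rangle\backslash\Gamma$ that is invariant under the centralizer of $\gamma$. Then the cyclic cocycle defined by $a$ on the conjugacy class of $\gamma$ pairs trivially with $K_0(\ell^1(\Gamma))$.
\end{thm*}

Two steps of \cite{DGrelII} are replaced here because they do not hold as written. First, the hyperbolic case is deduced there from an isomorphism between bounded and ordinary cohomology \cite[Section 2.4]{DGrelII}. The comparison map is not surjective in degree one for $\Z$, and it is not injective in degree two for nonabelian free groups \cite{Brooks}. We use cochains of polynomial growth instead. Second, \cite[Section 6]{DGrelII} treats the pair of cyclic cochains attached to a relative group cocycle as a relative cocycle. However, $\tau_{\phi^*c}$ is supported on tuples with product $e$, while $\phi^*\tau_c$ is supported on tuples with product in $\ker\phi$. Lemma \ref{finite} and Theorem \ref{second} account for the difference.

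\subsection{Context in earlier work}
Detecting the assembly map by cocycles of polynomial growth is the method of Connes and Moscovici \cite{CM}; see Engel \cite{Engel} for $\ell^1$-algebras. The splitting over conjugacy classes, and the contrast between finite and infinite order, go back to Burghelea \cite{Bur}. A diagram chase like ours was used by Kubota \cite[Section 6]{Kub}, who works with $\gamma$-elements and torsion-free kernels. Deng, Tian, Xie and Yu \cite{DTXY} and Tian, Xie and Yu \cite{TXY} prove injectivity of relative assembly maps for proper actions under coarse embeddability assumptions, with various $C^*$-algebras as targets.

Vanishing statements such as Theorem \ref{second} were conjectured by Ji, Ogle and Ramsey \cite{JOR}. The case of degree zero is the vanishing part of the $\ell^1$-Bass conjecture, recently proved by OpenAI \cite{OAI}. We use no result of \cite{OAI}, but we owe it the strategy. The weights of Subsection \ref{sub:weights}, the connections on simplices of step paths, and the aim of making a Pfaffian exponentially small are all taken from there. So are the ideas of averaging a path over several time scales, of selecting centres smoothly (compare Gromov's smoothing \cite{Gro}), and of telescoping the loss of concentration. We add two things. Lemma \ref{periodicity} handles cocycles of all even degrees. The Hessian of one convex function, used three times, replaces the prediction channels, the occupancy estimate and the order kernels of \cite{OAI}.

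\subsection{Notation}
Groups are finitely generated, with word length $|\cdot|$ and word metric $d(x,y)=|x^{-1}y|$. Homology and cohomology have complex coefficients. The letter $C$ denotes constants that may change from line to line. For an operator $T$, we write $\sigma_1(T)\geq\sigma_2(T)\geq\cdots$ for its singular values, $\|T\|_1$ for its trace norm and $\|T\|_2$ for its Hilbert-Schmidt norm.

\section{Preliminaries}
\label{sec:prel}

This section fixes the definitions and states the two general inputs, namely the diagram \eqref{ladder} and the absolute higher index theorem.

\subsection{Relative assembly}
Let $A(\Gamma)$ be $\ell^1(\Gamma)$ or $C^*_{\bf red}(\Gamma)$. The group $K_*(B\Gamma)$ is generated by Baum-Douglas cycles $(M,E,f)$, and the Chern character is a natural isomorphism $\ch:K_*(B\Gamma)\otimes\C\to H_*(\Gamma)$ of $\Z/2$-graded spaces \cite{BD}. The group $K^\geo_*(pt;A)$ is generated by closed spin$^c$-manifolds carrying a bundle of finitely generated projective $A$-modules. Viewing a module as a bundle over a point gives a natural isomorphism $K_0(A)\cong K_0^\geo(pt;A)$, see \cite[Appendix]{DG}. The assembly map is $\mu(M,E,f)=(M,E\otimes f^*\mathcal{L})$, where $\mathcal{L}=E\Gamma\times_\Gamma A(\Gamma)$.

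Suppose that $\phi$ extends to $\phi_A:A_1\to A_2$, where $A_i=A(\Gamma_i)$. Cycles with boundary define relative groups and a relative assembly map $\mu^\phi$, which fit into a commuting diagram with exact rows:
\begin{equation}
\label{ladder}
\minCDarrowwidth14pt
\begin{CD}
K_*(B\Gamma_1) @>>> K_*(B\Gamma_2) @>j>> K_*(B\phi) @>\partial>> K_{*-1}(B\Gamma_1)\\
@VV\mu_1V @VV\mu_2V @VV\mu^\phi V @VV\mu_1V\\
K^\geo_*(pt;A_1) @>\phi_*>> K^\geo_*(pt;A_2) @>>> K^\geo_*(pt;\phi_A) @>>> K^\geo_{*-1}(pt;A_1).
\end{CD}
\end{equation}
See \cite[Section 3]{DGrelI} and \cite{Dee}; the constructions are the same for $\ell^1$-algebras as for $C^*$-algebras. One says that $\phi$ has the $\ell^1$-strong, respectively reduced strong, relative Novikov property if $\ker\mu^\phi$ is a torsion group.

\subsection{Polynomial cocycles and the higher index theorem}
A $k$-cochain on $\Gamma$ is a left invariant alternating function $c:\Gamma^{k+1}\to\C$, and $\delta$ is the usual coboundary. Requiring cochains to be alternating is harmless, because antisymmetrization is a natural chain map that induces the identity on cohomology and preserves growth conditions. A function $c$ on $\Gamma^{k+1}$ is \emph{polynomial} if, for some $C$ and $\alpha$,
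$$|c(x_0,\ldots,x_k)|\leq C\big(1+\max_{i,j} d(x_i,x_j)\big)^\alpha.$$
Any length function $L$ defines $L$-polynomial cochains in the same way. These are polynomial, since $L\leq C|\cdot|$.

\begin{define}
A group with a length function $L$ has \emph{polynomially bounded cohomology in $\C$} if the inclusion of the $L$-polynomial cochains into all cochains is an isomorphism on cohomology. A homomorphism $\phi$ is \emph{polynomially bounded} if $L_2\circ\phi$ is bounded by a polynomial in $L_1$.
\end{define}

Let $H^{1,\infty}(\Gamma)$, respectively $H^\infty(\Gamma)$, consist of the functions $f$ such that $(1+|\cdot|)^\alpha f$ lies in $\ell^1(\Gamma)$, respectively $\ell^2(\Gamma)$, for every $\alpha$. We work with two pairs $\cA(\Gamma)\subseteq A(\Gamma)$:
\begin{enumerate}
\item[(a)] $H^{1,\infty}(\Gamma)\subseteq\ell^1(\Gamma)$, for any $\Gamma$;
\item[(b)] $H^\infty(\Gamma)\subseteq C^*_{\bf red}(\Gamma)$, when the word length has property (RD).
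\end{enumerate}
In both cases $\cA(\Gamma)$ is a dense subalgebra closed under holomorphic functional calculus, so $K_0(\cA(\Gamma))=K_0(A(\Gamma))$, see \cite{Jol1,Jol2}. A polynomial $k$-cocycle $c$ defines a continuous cyclic cocycle on $\cA(\Gamma)$ by
$$\tau_c(g_0,\ldots,g_k)=\begin{cases}c(e,g_0,g_0g_1,\ldots,g_0\cdots g_{k-1}),& g_0\cdots g_k=e,\\ 0,&\text{otherwise},\end{cases}$$
see \cite[Section 6]{CM}. For even $k$ it pairs with $K_0$ by $\langle\tau_c,[p]\rangle=(\tau_c\otimes\tr)(p,\ldots,p)$.

\begin{theorem}[Connes-Moscovici]
\label{index}
For each even $k$ there is a constant $\kappa_k\neq0$ such that, in the cases {\rm(a)} and {\rm(b)},
$$\langle\tau_c,\mu(y)\rangle=\kappa_k\langle c,\ch\,y\rangle$$
for all polynomial $k$-cocycles $c$ and all $y\in K_0(B\Gamma)$.
\end{theorem}

This is \cite[Theorem 5.4 and Section 6]{CM}; see also \cite{Engel}. In the geometric model, the pairing of $\tau_c$ with a cycle is the Chern-Weil integral of \cite[Section 4]{DGIII}, and the theorem is Lott's computation \cite{Lott} of the Chern character of $\mathcal{L}$.

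\section{Chern characters at a conjugacy class}
\label{sec:conj}

Fix $\gamma\in\Gamma$ with centralizer $Z$, and an idempotent matrix $p$ over $\cA(\Gamma)$. In case (b) we assume that the conjugacy class of $\gamma$ is finite.

\subsection{Weights}
\label{sub:weights}
Let $\cX_n$ be the set of sequences $x=(x_i)_{i\in\Z}$ in $\Gamma$ with $x_{i+n+1}=\gamma x_i$, taken modulo left translation by $Z$. The increments $g_i=x_i^{-1}x_{i+1}$ identify $\cX_n$ with the set of tuples $(g_0,\ldots,g_n)$ whose product is conjugate to $\gamma$. Put
$$v(x)=\tr\big(p(g_0)\cdots p(g_n)\big),\qquad l_i=3+d(x_{i-1},x_i),\qquad l(x)=l_0l_1\cdots l_n.$$
The sum $\sum_x|v(x)|\,l(x)^\alpha$ is bounded by the total mass, on the class of $\gamma$, of the $(n+1)$-st convolution power of the function $g\mapsto(3+|g|)^\alpha\sum_{i,j}|p(g)_{ij}|$. That function lies in $\cA(\Gamma)$, so the sum is finite. In case (a) we moreover get
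\begin{equation}
\label{moment}
\sum_{x\in\cX_n}|v(x)|\,l(x)^\alpha\leq K_\alpha^{n+1},
\end{equation}
with $K_\alpha$ independent of $n$. This justifies all rearrangements below.

The shift $(x_i)\mapsto(x_{i+1})$ preserves $v$, by the trace property. For $0\leq i\leq n$, let $d_i:\cX_n\to\cX_{n-1}$ delete $x_i$ and its periodic copies. This multiplies two cyclically adjacent increments, so $p^2=p$ gives
\begin{equation}
\label{faces}
\sum_{x:\;d_ix=x'}v(x)=v(x').
\end{equation}

Call a polynomial alternating function $a:\Gamma^{k+1}\to\C$ a \emph{$\gamma$-cochain} if it is $Z$-invariant and does not change when a single variable is multiplied on the left by $\gamma$. It is a \emph{$\gamma$-cocycle} if $\delta a=0$. The value on $p$ of the associated cyclic cochain is
$$J_\gamma(a):=\sum_{x\in\cX_k}v(x)\,a(x_0,\ldots,x_k).$$

\subsection{Elements of finite order}

\begin{lemma}
\label{finite}
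Let $\gamma$ have finite order and let $a$ be a $\gamma$-cocycle of even degree $k\geq2$. If $a=\delta b$ for a polynomial cochain $b$ on $\Gamma$, then $J_\gamma(a)=0$.
\end{lemma}

\begin{proof}
Let $\bar b$ be the average of $b$ over $\langle\gamma\rangle$ in each variable separately. It is alternating and $Z$-invariant, and $\delta\bar b=a$ because the same averaging fixes $a$. For $x\in\cX_{k-1}$, the points $\gamma^jx_i=x_{i+jk}$ with $0\leq i<k$ and $0\leq j<\mathrm{ord}(\gamma)$ are within distance $\mathrm{ord}(\gamma)\,l(x)$ of each other. Hence the sum $J_\gamma(\bar b)$ converges absolutely. By \eqref{faces},
$$J_\gamma(a)=\sum_{i=0}^k(-1)^iJ_\gamma(\bar b)=J_\gamma(\bar b).$$
The shift on $\cX_{k-1}$ preserves $v$ and multiplies $\bar b$ by $(-1)^{k-1}=-1$. Therefore $J_\gamma(\bar b)=0$.
\end{proof}

\subsection{Connections and periodicity}
\label{sub:forms}
Let $D_n=\{t_0\leq\cdots\leq t_n\leq t_0+1\}\subseteq\R^{n+1}$. Set $t_{i+n+1}=t_i+1$, $s_i=t_{i+1}-t_i$, $\partial_i=\partial/\partial t_i$ and $V=\sum_{i=0}^n\partial_i$. A sequence $x$ and a point of $D_n$ define a step path by $x(t)=x_i$ for $t_i\leq t<t_{i+1}$. It satisfies $x(t+1)=\gamma x(t)$.

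\begin{define}
A \emph{form} $\omega$ is a family of smooth differential forms $\omega_x$ on $D_n$, for $x\in\cX_n$ and $n$ up to some bound, such that:
\begin{enumerate}
\item the family is invariant under the flow of $V$ and under the shift $(x_i,t_i)\mapsto(x_{i+1},t_{i+1})$;
\item on the face $s_i=0$, deleting $t_i$ identifies $\omega_x$ with $\omega_{d_ix}$;
\item for each $n$, the coefficients of $\omega_x$ and $\dd\omega_x$ are bounded by a polynomial in $l(x)$.
\end{enumerate}
A form is \emph{basic} if $\iota_V\omega=0$. A \emph{connection} is a $1$-form $\theta$ with $\theta(V)=1$.
\end{define}

The curvature $\dd\theta$ of a connection is basic, by Cartan's formula. The slice $\Delta^n=\{t_0=0\}$ is a simplex with barycentric coordinates $s_i$, and we orient it by $\dd s_1\wedge\cdots\wedge\dd s_n$. Define
$$J_n(\omega):=\sum_{x\in\cX_n}v(x)\int_{\Delta^n}\omega_x.$$

\begin{ex}
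\label{whitney}
The form $\theta_{\rm st}=\sum_{i=0}^ns_i\,\dd t_i$ is a connection, with curvature $\sum_i\dd t_{i+1}\wedge\dd t_i$. A $\gamma$-cocycle $a$ of degree $k$ has the basic Whitney form
$$\Omega_a=\sum_{0\leq i_0,\ldots,i_k\leq n}a(x_{i_0},\ldots,x_{i_k})\,s_{i_0}\,\dd s_{i_1}\wedge\cdots\wedge\dd s_{i_k}.$$
It is closed, because $\delta a=0$ and $\sum_i\dd s_i=0$. On $\Delta^k$ it is $k!\,a(x_0,\ldots,x_k)$ times $\dd s_1\wedge\cdots\wedge\dd s_k$. Hence $J_k(\Omega_a)=J_\gamma(a)$.
\end{ex}

\begin{lemma}
\label{periodicity}
Let $n\geq2$ be even, $\Omega$ a closed basic form of degree $n-2$, and $\theta$ any connection. Then
$$J_n(\Omega\wedge\dd\theta)=-\frac{1}{2(n-1)}\,J_{n-2}(\Omega).$$
\end{lemma}

\begin{proof}
Put $\omega=\Omega\wedge\theta$. Each face of the slice $t_0=0$ is the corresponding slice for $d_ix$. Stokes' theorem and \eqref{faces} therefore give
$$J_n(\Omega\wedge\dd\theta)=\sum_{i=0}^n(-1)^iJ_{n-1}(\omega)=J_{n-1}(\omega).$$
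The shift reverses the orientation of $\Delta^{n-1}$, and it replaces the slice $t_0=0$ by the slice $t_1=0$. The first slice is carried to the second by $t\mapsto t-s_0V$, which pulls $\omega$ back to $\omega-\dd s_0\wedge\iota_V\omega=\omega-\dd(s_0\Omega)$. Thus $J_{n-1}(\omega)=-J_{n-1}(\omega)+J_{n-1}(\dd(s_0\Omega))$. Since $s_0$ vanishes on the zeroth face, Stokes' theorem and \eqref{faces} now give
$$2J_{n-1}(\omega)=\sum_{i=1}^{n-1}(-1)^iJ_{n-2}(s_0\Omega)=-J_{n-2}(s_0\Omega).$$
Finally, the shift preserves the orientation of $\Delta^{n-2}$ and $\Omega$ is basic. So the $n-1$ numbers $J_{n-2}(s_i\Omega)$ are equal, and their sum is $J_{n-2}(\Omega)$.
\end{proof}

\section{Elements of infinite order}
\label{sec:inf}

In this section $\gamma$ has infinite order and we are in case (a). By Lemma \ref{periodicity}, $J_\gamma(a)$ can be computed in any large dimension and with any connection. We choose a connection whose curvature is small in the sense of
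$$\|T\|_*:=\max_jj^2\sigma_j(T).$$
The standard inequalities $\sigma_{i+j-1}(S+T)\leq\sigma_i(S)+\sigma_j(T)$ and $\sigma_{i+j-1}(ST)\leq\sigma_i(S)\sigma_j(T)$, see \cite[Chapter 1]{Simon}, give
\begin{equation}
\label{star}
\begin{gathered}
\|S+T\|_*\leq4(\|S\|_*+\|T\|_*),\qquad \|T\|_*\leq\mathrm{rank}(T)\,\|T\|_1,\\
\|\Lambda^*E\Lambda\|_*\leq9\,\|\Lambda\|_2^2\,\|E\|_1.
\end{gathered}
\end{equation}
For a $2$-form $\omega$ on $D_n$, let $[\omega]$ be the matrix $\big(\omega(\partial_i,\partial_j)/l_il_j\big)_{0\leq i,j\leq n}$.

\begin{prop}
\label{small}
There are numbers $\varepsilon_n\to0$ and, for each large $n$, a connection $\theta$ defined in dimensions at most $n$, such that for all $x\in\cX_n$ and at all points of $D_n$,
$$\|[\dd\theta]\|_*\leq\varepsilon_n\,n^2\,l(x)^{1/n}.$$
\end{prop}

\subsection{A convex function}
Let $n$ be large and put $r=\sqrt{\log n}$. Let $\beta$ be the cardinality of a ball of radius $32r$, and let $q$ be the least even integer with $1.01^q\geq16\beta$. Balls grow at most exponentially, so $\beta=n^{o(1)}$ and $q=O(r)$. Constants $C$ do not depend on $n$ or $x$.

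For $R\in\{r,4r,16r\}$, let $\chi_R(y,z)=\min\{1,\max\{0,2-d(y,z)/R\}\}$. For a finitely supported function $P:\Gamma\to\R$, put $(\chi_RP)(y)=\sum_z\chi_R(y,z)P(z)$ and
$$G=2\chi_RP,\qquad F_R(P)=\Big(1+\sum_yG(y)^q\Big)^{1/q},\qquad\zeta_R(P)=\Big(\frac{G}{F_R(P)}\Big)^{q/2}.$$
These depend smoothly on $P$; the function $F_R$ is $\Gamma$-invariant and $\zeta_R$ is $\Gamma$-equivariant. One should think of $F_R(P)$ as measuring how much of $P$ fits in a ball of radius about $R$, and of $\zeta_R(P)^2$ as a random centre for such a ball.

\begin{lemma}
\label{convex}
Let $P\geq0$ have total mass at most $1$, and let $f$ be real and finitely supported. Write $F=F_R$, $\zeta=\zeta_R$, and evaluate these and their derivatives at $P$.
\begin{enumerate}
\item With $M=\max\{1,\max G\}\leq 2$, we have $M\leq F\leq1.01M$. Also $|F'(f)|\leq3\|f\|_1$.
\item There is a function $\pi\geq0$ on $\Gamma$, depending on $P$ but not on $f$, with $\sum_y\pi(y)\leq33q$ and $0\leq F''(f,f)\leq\sum_y\pi(y)(\chi_Rf)(y)^2$.
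\item We have $\|\zeta\|_2\leq1$, $\zeta^2\leq G$ and $\|\zeta'(f)\|_2\leq2q\|\chi_Rf\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $0\leq G\leq2$ and $\sum G\leq2\beta$. Hence $M^q\leq F^q\leq3\beta M^q$. As $F$ is the $\ell^q$-norm of the vector $(1,G)$, it is convex and $|F'(f)|\leq\|2\chi_Rf\|_q\leq2\beta^{1/q}\|f\|_1$. This proves (1). Treating $G\geq1/2$ and $G<1/2$ separately, we find
$$\sum G^{q-2}\leq4\sum G^q+2^{4-q}\beta\leq4F^q.$$
Differentiating the $\ell^q$-norm twice and dropping a negative square gives (2), with $\pi=4(q-1)F^{1-q}G^{q-2}$. In (3), $\zeta^2=(G/F)^q\leq G/F\leq G$. Moreover, $(F^{-q/2},\zeta)$ is the unit vector in the direction of $(1,G^{q/2})$. Thus $\|\zeta\|_2\leq1$, and
$$\|\zeta'(f)\|_2\leq F^{-q/2}\,\|qG^{q/2-1}\chi_Rf\|_2\leq2q\|\chi_Rf\|_\infty.\qedhere$$
\end{proof}

\subsection{The construction}
Fix a smooth function $0\leq\rho\leq1$ with support in $[-1,1]$ and integral $1$. Put $\eta(t)=t\rho(t)$, $\rho_u(t)=\rho(t/u)/u$ and $\eta_u(t)=\eta(t/u)/u$. Then $|\eta_u|\leq\rho_u\leq 1/u$ and $\partial_u\rho_u=-\partial_t\eta_u$. For a family $P(t)$ of functions on $\Gamma$, write $P^u=\rho_u*P$ for its average in time. We use the radii and time scales
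$$r_j=4^jr\quad(j=0,1,2),\qquad u_0=r^4/n,\quad u_1=1,\quad u_2=8\beta^3,$$
and abbreviate $F_{r_j}$ to $F_j$. Let $P_0(t)$ be the unit mass at $x(t)$, and define
$$\xi_{j+1}(t)=\zeta_{r_j}\big(P_j^{u_j}(t)\big),\qquad P_{j+1}(t)=\xi_{j+1}(t)^2\qquad(j=0,1).$$
Each $P_j(t)$ is nonnegative of mass at most $1$, and $P_j(t+1)=\gamma P_j(t)$. With $\dd$ denoting the differential on $D_n$, set
$$\theta_j=-\int_{1/n}^{u_j}\int_0^1F_j'\big(P_j^u(t)\big)\big(\dd(\eta_u*P_j)(t)\big)\,dt\,du,\qquad\Theta=\theta_0+\theta_1+\theta_2.$$
We use the same formulas, with the same parameters, in all dimensions at most $n$. They involve only the step path, and the integrand is $1$-periodic in $t$. So $\Theta$ is invariant under $Z$, $V$ and the shift, and is compatible with faces.

The flow of $V$ delays the path, so $V(\eta_u*P_j)=-\partial_t(\eta_u*P_j)=\partial_uP_j^u$. Consequently
\begin{equation}
\label{signal}
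h:=\Theta(V)=\sum_{j=0}^2\int_0^1\Big(F_j\big(P_j^{1/n}(t)\big)-F_j\big(P_j^{u_j}(t)\big)\Big)\,dt.
\end{equation}
Call $x\in\cX_n$ \emph{short} if $l(x)\leq r^{n/200}$.

\begin{lemma}
\label{positive}
If $n$ is large and $x$ is short, then $h\geq0.4$ on $D_n$.
\end{lemma}

\begin{proof}
We show that the sum \eqref{signal} almost telescopes.

\emph{The first term.} Suppose that the $l_i$ with $|t_i-t|\leq1/n$ add up to at most $r$. Then $P_0^{1/n}(t)$ is supported within distance $r$ of $x(t)$, so $F_0(P_0^{1/n}(t))\geq2$. The remaining $t\in[0,1]$ have measure at most
$$\frac2n\sum_{i=0}^n\min\{1,l_i/r\}\leq\frac2n\sum_{i=0}^n\frac{\log l_i}{\log r}\leq0.01,$$
since $l/\log l$ increases for $l\geq3$. Hence $\int_0^1F_0(P_0^{1/n}(t))\,dt\geq1.99$.

\emph{The last term.} Since $\gamma$ has infinite order, for given $y$ and $i$ at most one of the points $\gamma^mx_i$ equals $y$. So $\int_\R P_0(t)(y)\,dt\leq\sum_{i=0}^n s_i=1$ for every $y$. Two applications of $\zeta^2\leq G$ give $\int_\R P_2(t)(y)\,dt\leq4\beta^2$. Thus $2\chi_{r_2}P_2^{u_2}\leq8\beta^3/u_2=1$, and $F_2(P_2^{u_2}(t))\leq1.01$.

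\emph{The middle terms.} Let $j\in\{0,1\}$, $Q=P_j^{u_j}$ and $G_t=2\chi_{r_j}Q(t)$. We claim that
\begin{equation}
\label{transfer}
F_{j+1}\big(P_{j+1}^{1/n}(t)\big)\geq F_j(Q(t))-0.27.
\end{equation}
This is clear from Lemma \ref{convex}(1) if $\max G_t\leq1.25$. Otherwise choose $y_0$ with $G_t(y_0)>1.25$. For $|t'-t|\leq1/n$ we have $\|Q(t')-Q(t)\|_1\leq C/(nu_j)\leq Cr^{-4}$, so $G_{t'}(y_0)\geq1.2$. The mass of $P_{j+1}(t')$ on $Y=\{y:G_{t'}(y)>1\}$ is then at least $1-(1+2\beta)/1.2^q\geq0.99$. For each $y\in Y$, including $y_0$, the ball of radius $2r_j$ about $y$ has $Q(t')$-mass greater than $1/2$. Any two such balls meet, so $Y$ lies within distance $4r_j=r_{j+1}$ of $y_0$. Averaging over $t'$ shows that the left side of \eqref{transfer} is at least $1.98$. Since $F_j\leq2.02$, the claim follows.

Altogether, $h\geq1.99-1.01-2\cdot0.27>0.4$.
\end{proof}

\subsection{The curvature}

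\begin{lemma}
\label{curv}
Uniformly in $x$ and in all dimensions at most $n$,
$$\|[\dd\Theta]\|_*=o(n^2),\qquad|\Theta(\partial_i)|+|\partial_ih|\leq n^{o(1)}\,l_i.$$
\end{lemma}

\begin{proof}
Let $\tilde\rho_u(t)=\sum_{m\in\Z}\rho_u(t+m)$. Moving $t_i$ transfers mass between $\gamma^mx_{i-1}$ and $\gamma^mx_i$ at time $t_i+m$, and $\chi_r$ is $1/r$-Lipschitz. Therefore
\begin{equation}
\label{lip}
\|\chi_r\,\partial_i(\kappa*P_0)(t)\|_\infty\leq\frac{l_i}{r}\,\tilde\rho_u(t-t_i)\qquad\text{for }\kappa=\rho_u\text{ and }\kappa=\eta_u.
\end{equation}
We apply Lemma \ref{convex}(3) twice, using $q=O(r)$ and $\|\partial_iP_j\|_1\leq2\|\partial_i\xi_j\|_2$. This gives
\begin{equation}
\label{sens}
\|\partial_i\xi_1(t)\|_2\leq Cl_i\,\tilde\rho_{u_0}(t-t_i),\qquad\|\partial_i\xi_2(t)\|_2\leq2q\|\partial_iP_1^{u_1}(t)\|_1\leq Cql_i.
\end{equation}
It follows that $\int_0^1\|\partial_i(\kappa*P_j)(t)\|_1\,dt\leq Cql_i$ for all $j$, all $u$ and both kernels $\kappa$; for $j=0$ the integral is at most $2$. By Lemma \ref{convex}(1), $|\Theta(\partial_i)|+|\partial_ih|\leq Cqu_2l_i$, which is the second assertion.

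For the first, let $H=F_j''(P_j^u(t))$. Then
$$\dd\theta_j(\partial_i,\partial_{i'})=\int_{1/n}^{u_j}\!\int_0^1\Big(H\big(\partial_i(\eta_u*P_j),\partial_{i'}P_j^u\big)-H\big(\partial_iP_j^u,\partial_{i'}(\eta_u*P_j)\big)\Big)\,dt\,du.$$
The form $H$ is positive semidefinite. Hence, for linear maps $S$ and $T$ defined on a real Hilbert space, the Cauchy-Schwarz inequality for Hilbert-Schmidt operators gives
\begin{equation}
\label{cs}
\|H(S\,\cdot,T\,\cdot)\|_1^2\leq\tr\,H(S\,\cdot,S\,\cdot)\cdot\tr\,H(T\,\cdot,T\,\cdot).
\end{equation}

\emph{The case $j=0$.} Let $S$ and $T$ send the $i$-th basis vector to $\partial_iP_0^u(t)/l_i$ and $\partial_i(\eta_u*P_0)(t)/l_i$, respectively. By \eqref{lip} and Lemma \ref{convex}(2), both traces in \eqref{cs} are at most $33qr^{-2}\sum_i\tilde\rho_u(t-t_i)^2$. Since $\int_0^1\tilde\rho_u^2\leq1/u$ for $u\leq u_0$, we obtain
$$\|[\dd\theta_0]\|_1\leq\frac{Cqn}{r^2}\int_{1/n}^{u_0}\frac{du}{u}\leq Cn\,\frac{\log r}{r}.$$
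By \eqref{star}, $\|[\dd\theta_0]\|_*=o(n^2)$.

\emph{The cases $j=1,2$.} On $\mathcal{H}=L^2([-u_j,u_j+1]\times\Gamma)$ define
$$Sf=\int\rho_u(t-t')\,\xi_j(t')f(t')\,dt',$$
where the product of functions on $\Gamma$ is pointwise. Define $T$ in the same way with $\eta_u$. The functional $f\mapsto(\chi_{r_j}Sf)(y)$ has squared norm at most $\int\rho_u^2\leq1/u$, because $\|\xi_j(t')\|_2\leq1$. The same holds for $T$. By Lemma \ref{convex}(2), both traces in \eqref{cs} are at most $33q/u$. So the bilinear form
$$E=\int_{1/n}^{u_j}\!\int_0^1\big(H(T\,\cdot,S\,\cdot)-H(S\,\cdot,T\,\cdot)\big)\,dt\,du$$
on $\mathcal{H}$ satisfies $\|E\|_1\leq66q\log(nu_j)\leq Cr^3$. Let $\Lambda$ send the $i$-th basis vector to $2\partial_i\xi_j/l_i\in\mathcal{H}$. As $\partial_iP_j=2\xi_j\partial_i\xi_j$, we have $[\dd\theta_j]=\Lambda^*E\Lambda$. By \eqref{sens},
$$\|\Lambda\|_2^2\leq Cn/u_0=Cn^2r^{-4}\quad(j=1),\qquad\|\Lambda\|_2^2\leq Cnu_2q^2=n^{1+o(1)}\quad(j=2).$$
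In both cases \eqref{star} gives $\|[\dd\theta_j]\|_*=o(n^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
By \eqref{signal}, $|h|\leq4$. Fix a smooth function $\psi$ on $\R$ with $\psi(h)=1/h$ for $h\geq0.4$, and put $\omega(h)=1-h\psi(h)$. Then
$$\theta=\psi(h)\,\Theta+\omega(h)\,\theta_{\rm st}$$
satisfies $\theta(V)=1$. It is a connection, the growth condition being supplied by Lemma \ref{curv}. Its curvature is
$$\dd\theta=\psi(h)\,\dd\Theta+\dd h\wedge\big(\psi'(h)\Theta+\omega'(h)\theta_{\rm st}\big)+\omega(h)\,\dd\theta_{\rm st}.$$
The matrix of the second term has rank at most two and entries of size at most $n^{o(1)}$. By Lemma \ref{curv}, the first two terms thus have $\|[\,\cdot\,]\|_*=o(n^2)$. The third term vanishes for short $x$, by Lemma \ref{positive}. For all other $x$, we use that $[\dd\theta_{\rm st}]$ has operator norm at most $2$, so that
$$\|[\dd\theta_{\rm st}]\|_*\leq Cn^2\leq Cr^{-1/200}\,n^2\,l(x)^{1/n}.$$
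Since $r\to\infty$, the proposition follows from \eqref{star}.
\end{proof}

\subsection{The vanishing theorem}

\begin{theorem}
\label{infinite}
Let $\gamma\in\Gamma$ have infinite order and let $p$ be an idempotent matrix over $H^{1,\infty}(\Gamma)$. Then $J_\gamma(a)=0$ for every $\gamma$-cocycle $a$ of even degree $k$.
\end{theorem}

\begin{proof}
Let $n=k+2m$ be large, and take $\theta$ from Proposition \ref{small}. Applying Lemma \ref{periodicity} $m$ times and using Example \ref{whitney}, we get
$$|J_\gamma(a)|\leq(2n)^m\,\big|J_n\big(\Omega_a\wedge(\dd\theta)^m\big)\big|.$$
In the coordinates $t_1,\ldots,t_n$, the simplex $\Delta^n$ has volume $1/n!$. The coefficients of $\Omega_a$ are at most $n^Cl(x)^\alpha$, for some fixed $\alpha$. The form $(\dd\theta)^m$ has at most $n^k$ coefficients, namely $m!\,\mathrm{Pf}([\dd\theta]_I)\prod_{i\in I}l_i$, where $[\dd\theta]_I$ is the principal submatrix on a set $I$ of $2m$ indices. Passing to a submatrix does not increase singular values, so
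$$|\mathrm{Pf}([\dd\theta]_I)|\leq\prod_{j=1}^{2m}\sigma_j([\dd\theta])^{1/2}\leq\frac{\|[\dd\theta]\|_*^m}{(2m)!}\leq\frac{(\varepsilon_nn^2)^m\,l(x)}{(2m)!}.$$
Together with \eqref{moment} and Stirling's formula, this gives
$$|J_\gamma(a)|\leq n^C\,\frac{(2n)^m\,m!\,n^{2m}}{n!\,(2m)!}\,K_{\alpha+2}^{n+1}\,\varepsilon_n^m\leq(C\varepsilon_n)^m.$$
The right side tends to zero as $m\to\infty$.
\end{proof}

\section{The strong relative Novikov property}
\label{sec:nov}

\subsection{General results}

\begin{prop}
\label{key}
Assume that $\Gamma_1$ and $\Gamma_2$ are both in case {\rm(a)}, or that they are both in case {\rm(b)} and $\ker\phi$ is finite. Let $c$ be a polynomial cocycle on $\Gamma_2$ and let $y\in K_*(B\Gamma_2)$. Then $\langle c,\ch\,y\rangle=0$ in each of the following situations:
\begin{enumerate}
\item $\mu_2(y)=0$;
\item $\mu_2(y)=\phi_*z$ for some $z$, and $\phi^*c=\delta b$ for a polynomial cochain $b$.
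\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $y$ has the parity of the degree $k$ of $c$. Suppose first that $k$ is even. Then (1) is immediate from Theorem \ref{index}. In (2), $k=0$ forces $c=0$, so let $k\geq2$. Since $|\phi(g)|\leq C|g|$, and the kernel is finite in case (b), $\phi$ maps $\cA(\Gamma_1)$ into $\cA(\Gamma_2)$. Write $z$ as a difference of classes of idempotents $p$ over $\cA(\Gamma_1)$. Sorting tuples by the conjugacy class of their product gives the absolutely convergent sum
$$\langle\tau_c,\phi_*[p]\rangle=\sum_{[\gamma]\subseteq\ker\phi}J_\gamma(\phi^*c).$$
Here $\phi^*c$ is a $\gamma$-cocycle because $\phi(\gamma)=e$. The terms of finite order vanish by Lemma \ref{finite}. Terms of infinite order occur only in case (a), and they vanish by Theorem \ref{infinite}. Hence $\langle\tau_c,\mu_2(y)\rangle=0$, and Theorem \ref{index} applies.

If $k$ is odd, replace $\phi$ by $\phi\times\mathrm{id}_\Z$. Property (RD) passes to products with $\Z$, see \cite{Jol2}. Replace $y$ by $y\times[S^1]$. Replace a cycle $(M,\mathcal{E})$ over $A(\Gamma_i)$ by the cycle on $M\times S^1$ obtained by extending scalars to $A(\Gamma_i\times\Z)$ and gluing the ends of $M\times[0,1]$ with the generator of $\Z$. These operations commute with $\mu$ and $\phi_*$ at the level of cycles. Finally, replace $c$ and $b$ by their antisymmetrized cross products with the polynomial cocycle $(m_0,m_1)\mapsto m_1-m_0$ on $\Z$. The hypotheses are preserved, and $\langle c,\ch\,y\rangle$ changes at most by a sign. This reduces the claim to the even case.
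\end{proof}

\begin{lemma}
\label{chase}
Suppose that $\ker\mu_1$ is a torsion group. Suppose also that, whenever $\mu_2(y)$ lies in the image of $\phi_*$, the class $\ch\,y$ is annihilated by the kernel of $\phi^*:H^*(\Gamma_2)\to H^*(\Gamma_1)$. Then $\ker\mu^\phi$ is a torsion group.
\end{lemma}

\begin{proof}
Let $\mu^\phi(w)=0$. By \eqref{ladder}, $\mu_1(\partial w)=0$. After replacing $w$ by a nonzero multiple we have $\partial w=0$, so $w=j(y)$ for some $y$. By exactness, $\mu_2(y)$ lies in the image of $\phi_*$. Since $H^k$ is the dual of $H_k$, the hypothesis says that $\ch\,y$ comes from $H_*(\Gamma_1)$. Thus $y\otimes1$ comes from $K_*(B\Gamma_1)\otimes\C$, and $w\otimes1=0$.
\end{proof}

\subsection{Hyperbolic groups}

\begin{proof}[Proof of Theorem \ref{main}(1)]
With the word length, a hyperbolic group has property (RD) \cite{Harpe} and polynomially bounded cohomology in $\C$ \cite{Meyer,Ogle}. We check the hypotheses of Lemma \ref{chase} in case (b). Every class in $H^*(\Gamma_1)$ has a polynomial representative. So $\ker\mu_1$ is a torsion group, by Proposition \ref{key}(1) for the identity of $\Gamma_1$.

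Suppose that $\ker\phi$ is finite. Represent a class in $\ker\phi^*$ by a polynomial cocycle $c$. The cocycle $\phi^*c$ is polynomial and exact, so it has a polynomial primitive. Proposition \ref{key}(2) now gives the second hypothesis.

Suppose that $\ker\phi$ is infinite. Continuity for the reduced norms makes it amenable. An infinite amenable subgroup of a hyperbolic group is virtually cyclic and has finite index in its normalizer \cite[Chapter 8]{GH}. Hence $\phi(\Gamma_1)$ is finite. The map $\phi_A$ factors through the inclusion $\iota$ of this finite group, and $\ker\phi^*=H^{>0}(\Gamma_2)=\ker\iota^*$. So the second hypothesis for $\phi$ follows from that for $\iota$, which was just verified.
\end{proof}

\subsection{Groups with polynomially bounded cohomology in $\C$}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We work in case (a). As before, $\ker\mu_1$ is a torsion group by Proposition \ref{key}(1). Represent a class in $\ker\phi^*$ by an $L_2$-polynomial cocycle $c$. Since $\phi$ is polynomially bounded, the exact cocycle $\phi^*c$ is $L_1$-polynomial. By the assumption on $\Gamma_1$, it has an $L_1$-polynomial primitive $b$. Both $c$ and $b$ are then polynomial for the word lengths. Proposition \ref{key}(2) and Lemma \ref{chase} complete the proof.
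\end{proof}

\end{document}
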